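\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\uMod}{\mbox{-}\underline{\mathrm{Mod}}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcL}{\mathcal{L}}

\begin{document}

\title[The Phantom Number]{The Phantom Number of a Finite Group with Abelian Sylow Subgroups}
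\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group whose Sylow $p$-subgroup is $\bbZ/q_1 \times \cdots \times \bbZ/q_r.$ It is proved that the phantom number of $G$ in characteristic $p$ is exactly
$$\delta = 2r - \lceil 2/q_1 + \cdots + 2/q_r \rceil .$$
More precisely, over a field $k$ of cardinality $\aleph_t,$ the ideal of phantom morphisms in the stable category of $kG$-modules has nilpotency index $\min \{ \delta, t+2 \}.$ There is no restriction on $p,$ on the rank or on the exponents, and the same formula holds for blocks with abelian defect groups. For an arbitrary finite group, the phantom number is at most $\lceil 3(\ell - 1)/p \rceil,$ where $\ell$ is the Loewy length of the group algebra of a Sylow $p$-subgroup. The earlier bound of Fu and Herzog is $\ell - 1,$ and the constant $3$ cannot be lowered below $2.$

The upper bound $\delta$ is obtained by turning modules into matrix factorizations on a weighted blow-up, whose discrepancy accounts for the term $\lceil \sum 2/q_i \rceil.$ The lower bound comes from a faithful functor out of the derived category of a polynomial ring in $\delta - 1$ variables.
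\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

A morphism in a compactly generated triangulated category is a \emph{phantom} if its composite with every morphism out of a compact object is zero~\cite{N}. The phantoms form an ideal $\Phi,$ whose powers measure how many steps are needed to build an object from coproducts of compact objects~\cite{Chr}. This article concerns the stable category $kG\uMod$ of all modules over the group algebra of a finite group $G,$ where $k$ is a field of characteristic $p.$ The compact objects are then the finite dimensional modules, and the study of $\Phi$ goes back to Gnacadja~\cite{Gn} and to Benson and Gnacadja~\cite{BG}.

Write $\nu (kG)$ for the least $d$ such that $\Phi^d = 0.$ The \emph{phantom number} of $G$ in characteristic $p$ is the supremum of $\nu (kG)$ over all fields $k$ of that characteristic. The size of the field matters. Put $t(k) = 0$ if $k$ is finite, $t(k) = t$ if $|k| = \aleph_t$ with $t$ finite, and $t(k) = \infty$ otherwise. The theory of purity gives $\nu (kG) \leq t(k) + 2,$ and Benson~\cite{Ben} showed that $\Phi^2$ can be nonzero over uncountable fields. Benson and Gnacadja asked whether the phantom number is finite. Fu and Herzog~\cite[\S 9]{FH} proved that it is: adapting a Loewy series argument of Chebolu, Christensen and Min\'{a}\v{c}~\cite{CCM}, they showed that $\nu (kG) \leq \ell - 1 < |G|$ when $kG$ has Loewy length $\ell.$ Their ideal approximation theory has since been extended to transfinite powers in~\cite{EFHO}.

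Our main result gives the exact value of $\nu (kG),$ over every field, whenever the Sylow $p$-subgroups of $G$ are abelian. For an abelian $p$-group $P = \bbZ/q_1 \times \cdots \times \bbZ/q_r,$ with $r \geq 1$ and all $q_i > 1,$ put
$$\delta (P) = 2r - \Big\lceil \frac{2}{q_1} + \cdots + \frac{2}{q_r} \Big\rceil .$$
\smallskip

\noindent {\bf Theorem~\ref{main}.} {\it Let $G$ be a finite group with a nontrivial abelian Sylow $p$-subgroup $P,$ and let $k$ be a field of characteristic $p.$ Then
$$\nu (kG) = \min \{ \delta (P), \; t(k) + 2 \}.$$
In particular, the phantom number of $G$ in characteristic $p$ is $\delta (P).$} \bigskip

For $(\bbZ/p)^r$ the phantom number is thus $\lfloor 2r(p-1)/p \rfloor,$ where the bound of~\cite{FH} is $r(p-1).$ That bound is attained for $p = 2,$ and is too large by a factor of at least $p/2$ otherwise. The groups $(\bbZ/3)^2,$ $(\bbZ/4)^2$ and $(\bbZ/3)^3$ have phantom numbers $2,$ $3$ and $4.$ For comparison, the related representation dimension of $kP$ lies between $r+1$ and $2r,$ by work of Rouquier~\cite{R}, Oppermann~\cite{Op1}, and Bergh and Oppermann~\cite{BO}.

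The phantom number of a group is at least that of any subgroup, so Theorem~\ref{main} gives a lower bound for every finite group. In the other direction we prove the following. \bigskip

\noindent {\bf Theorem~\ref{general}.} {\it Let $G$ be a finite group with a Sylow $p$-subgroup $P$ of order $p^n > 1,$ let $k$ be a field of characteristic $p,$ and let $\ell$ be the Loewy length of $kP.$ Then
$$\nu (kG) \leq 1 + \Big\lfloor \frac{2(\ell - 2) + (p-2)n}{p} \Big\rfloor \leq \Big\lceil \frac{3(\ell - 1)}{p} \Big\rceil .$$}

\noindent For $p = 2$ the first bound is $\ell - 1.$ An elementary abelian group has phantom number $\lfloor 2(\ell - 1)/p \rfloor,$ so $\ell/p$ is the correct order of magnitude for a bound in terms of $\ell$ and $p.$ We do not determine the phantom number when $P$ is nonabelian; the question that remains is stated at the end of the article.

Here is the idea of the upper bound in Theorem~\ref{main}. A $kP$-module gives a matrix factorization of $\sum T_i x_i^{q_i}.$ On a suitable weighted blow-up of the origin $x = 0,$ this potential becomes $u^{2\lambda} F,$ where $u = 0$ is the exceptional divisor and $F = 0$ is smooth. There we construct an abelian category, of \emph{ladders,} in which the relevant $\Ext$ groups vanish in degrees $\geq 2r-1.$ A phantom defines an extension of ladders, and so does multiplication by $u^{\lambda}.$ On the other hand, a nonzero class pulled back from $kP$ survives multiplication by $u^c$ as long as $c$ does not exceed the discrepancy of the blow-up. This leaves room for $\lceil \sum 2/q_i \rceil - 1$ factors $u^{\lambda},$ and so for at most $\delta (P) - 1$ phantoms.

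Several ingredients have known sources. The passage from a complete intersection to a single potential is due to Orlov~\cite{Or} and to Burke and Walker~\cite{BW}, following Eisenbud~\cite{E}, and we implement it with the usual Koszul factorizations (see~\cite{D}). Factorizations on blow-ups are studied in~\cite{LS}. Ladders are modules over an order of Auslander type, like those in~\cite{Le} and~\cite{KL}, and the ladder of a factorization is built from the d\'{e}calage of~\cite{BeO}. The use of the global dimension of a category of sheaves to kill long composites follows Christensen~\cite{Chr} and Olander~\cite{Ol}. The lower bound is modelled on Oppermann's method of lattices over polynomial rings~\cite{Op2}, combined with a theorem of Osofsky~\cite{Os}.

\section{Preliminaries}

Modules are left modules, not necessarily finitely generated, and complexes are graded cohomologically. A short exact sequence is \emph{pure} if $\Hom (C,-)$ preserves its exactness for every finitely presented module $C.$ Equivalent conditions are that every tensor functor preserves its exactness, or that it is a filtered colimit of split exact sequences (see~\cite{JL}). For $d \geq 1,$ call a class in $\Ext^d (M,N)$ \emph{pure} if it is a Yoneda product of $d$ pure short exact sequences. The notation $\nu (A)$ makes sense for any finite dimensional self-injective algebra $A.$

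\begin{lemma} \label{pure}
Let $A$ be a finite dimensional self-injective algebra and $d \geq 1.$ Then $\nu (A) \leq d$ if and only if every pure class of degree $d$ is zero.
\end{lemma}

\begin{proof}
There are isomorphisms $\Ext^d_A (M,N) \cong \underline{\Hom} (M, \Omega^{-d} N)$ that turn Yoneda products into composites, up to sign. An extension is pure exactly when its pullback along each map from a finite dimensional module splits, that is, when the corresponding morphism $M \to \Omega^{-1}N$ is a phantom. As $\Omega$ is an autoequivalence that preserves $\Phi,$ the pure classes of degree $d$ correspond to the composites of $d$ phantoms.
\end{proof}

\begin{lemma} \label{transfer}
Let $G$ be a finite group and $k$ a field of characteristic $p.$
\begin{enumerate}
\item If $H \leq G,$ then $\nu (kH) \leq \nu (kG),$ with equality if $p$ does not divide $[G:H].$
\item If $k'$ is an extension field of $k,$ then $\nu (kG) \leq \nu (k'G).$
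\item If $B$ is a block of $kG$ with defect group $D,$ then $\nu (B) = \nu (kD).$
\end{enumerate}
\end{lemma}

\begin{proof}
An exact functor given by tensoring with a bimodule preserves pure classes. It is injective on $\Ext$ groups if its composite with some exact functor has the identity as a direct summand. By Lemma~\ref{pure}, such a functor cannot decrease $\nu.$ This applies to induction, to restriction to a subgroup of index prime to $p,$ and to extension of scalars. For (3), use that $B$ is a summand of $B \otimes_{kD} B$ as a $B$-bimodule, and that $kD$ is a summand of $B$ as a $kD$-bimodule (see~\cite{Li}).
\end{proof}

The cardinality of the field enters through two classical results.

\begin{theorem} \label{cardinal}
Let $t$ be a nonnegative integer.
\begin{enumerate}
\item {\rm (Gruson and Jensen; see~\cite{JL})} A ring of cardinality at most $\aleph_t$ has pure global dimension at most $t+1.$
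\item {\rm (Osofsky~\cite{Os, Os2})} If $k$ is a field of cardinality $\aleph_t,$ then the field of fractions of a polynomial ring $R$ in $m$ variables over $k$ has projective dimension $\min \{ m, t+1 \}$ over $R.$
\end{enumerate}
\end{theorem}

In Sections~\ref{ladders} to~\ref{families} we fix a field $k$ of characteristic $p$ and the group $P = \bbZ/q_1 \times \cdots \times \bbZ/q_r.$ We write $\delta = \delta (P)$ and
$$S = k[x_1, \ldots, x_r], \qquad A = kP = S/(x_1^{q_1}, \ldots, x_r^{q_r}).$$
Note that $\delta \geq r \geq 1.$ We use throughout that $(a-b)^{q_i} = a^{q_i} - b^{q_i}$ for commuting operators $a$ and $b.$

\section{Ladders} \label{ladders}

Put $\lambda = \max_i q_i,$ $e_i = 2\lambda / q_i$ and $e = e_1 + \cdots + e_r,$ so that
$$\delta = 2r - \lceil e/\lambda \rceil .$$
Consider the commutative rings
$$C = k[y_1, \ldots, y_r, T_1, \ldots, T_r], \qquad C' = C[f]/(f^2 - F), \qquad \mbox{where } F = \sum_i T_i y_i^{q_i},$$
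and the polynomial rings $C[u]$ and $C'[u].$ They are $\bbZ^2$-graded by
$$\deg y_i = (e_i, 0), \quad \deg T_i = (0,2), \quad \deg f = (\lambda, 1), \quad \deg u = (-1,0).$$
In this section all modules are graded. A module is \emph{irrelevant} if its localization at every product $y_i T_j$ is zero. We work in Serre quotients by the irrelevant objects~\cite{Gab}. Exactness in such a quotient may be checked after inverting each $y_i T_j.$

\begin{lemma} \label{gldim}
Modulo irrelevant modules, the category of graded $C$-modules and the category of graded $C'$-modules have global dimension at most $2r-2.$
\end{lemma}

\begin{proof}
Let $\Lambda$ be $C$ or $C'.$ Then $\Lambda [y_i^{-1}]$ is a localization of a polynomial ring in $2r$ variables; for $C',$ use the relation to eliminate $T_i.$ Let $\mathfrak{p}$ be a homogeneous prime that does not contain $y_i T_j.$ Distinct monomials in $y_i$ and $T_j$ have distinct degrees, so these two elements are algebraically independent in $\Lambda / \mathfrak{p}.$ Hence $\Lambda_{\mathfrak{p}}$ is regular of dimension at most $2r-2.$

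A graded injective module is a direct sum of shifts of graded injective hulls of the modules $\Lambda / \mathfrak{p}.$ The prime $\mathfrak{p}$ occurs in the $n$-th term of the minimal graded injective resolution of a module $X$ only if $\Ext^n_{\Lambda_{\mathfrak{p}}} (\kappa (\mathfrak{p}), X_{\mathfrak{p}}) \neq 0$ (see~\cite{GW}). The terms with $n > 2r-2$ are therefore irrelevant. Moreover, every graded injective is the direct sum of an irrelevant module and an injective with no nonzero irrelevant submodule, so it remains injective in the quotient category.
\end{proof}

\begin{definition}
A \emph{ladder} $X$ consists of $C[u]$-modules $X_0, \ldots, X_{\lambda},$ of $C[u]$-linear maps
$$\iota : X_{a+1} \to X_a, \qquad \mu : X_a \to X_{a+1} \qquad (0 \leq a < \lambda)$$
of degrees $(0,0)$ and $(-1,0)$ such that $\iota \mu = u$ and $\mu \iota = u,$ and of a graded $C'[u]$-module structure on $X_{\lambda}$ that extends the action of $C[u].$ It is \emph{reduced} if $\iota = 0.$
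\end{definition}

Ladders form an abelian category. Let $\mcL$ be its quotient by the ladders with irrelevant components, and let $\overline{\mcL}$ be the corresponding quotient of the category of reduced ladders. The free ladder on a generator in position $a$ has $b$-th component
$$u^{\max \{ b-a, 0 \}} C[u] \oplus u^{\lambda - a} f \, C[u] \; \subseteq \; C'[u],$$
where $\iota$ is the inclusion and $\mu$ is multiplication by $u.$ Every ladder is therefore a quotient of a $u$-torsion free one.

A ladder $X$ has the subladder $X' = (\iota X_1, \ldots, \iota X_{\lambda}, uX_{\lambda}),$ and $\overline{X} = X/X'$ is its largest reduced quotient. The reduction $X \mapsto \overline{X}$ commutes with localization, so it induces a left adjoint to the inclusion $\overline{\mcL} \to \mcL.$ On a $u$-torsion free ladder the maps $\iota$ are injective. By the Snake Lemma, reduction is exact on short exact sequences of $u$-torsion free objects.

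A \emph{factorization} is a $C[u]$-module $E$ with a $C[u]$-linear map $D : E \to E$ of degree $(0,1)$ such that $D^2 = u^{2\lambda} F.$ The shift $E[1],$ mapping cones, and totalizations of finite complexes are formed as for complexes, using the second degree. We write $[E]_i$ for the part of $E$ of first degree $i,$ and define the twist $E(c)$ by $[E(c)]_i = [E]_{i+c}.$

Every ladder $X$ has an underlying factorization $|X| = (X_0, \, \iota^{\lambda} f \mu^{\lambda}),$ and $X \mapsto |X|$ is exact. Conversely, a $u$-torsion free factorization $E$ determines a ladder $L(E)$ with components
$$L_a (E) = \{ x \in E \; | \; Dx \in u^a E \}.$$
Here $\iota$ is the inclusion, $\mu$ is multiplication by $u,$ and $f$ acts on $L_{\lambda}(E)$ as $u^{-\lambda} D.$ This operator preserves $L_{\lambda}(E)$ and has square $F,$ because $D(u^{-\lambda} Dx) = u^{\lambda} Fx.$ Clearly $|L(E)| = E.$

\begin{proposition} \label{vanishing}
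Let $E$ be a $u$-torsion free factorization and $Y$ a ladder annihilated by a power of $u.$ Then $\Ext^n_{\mcL} (L(E), Y) = 0$ for $n \geq 2r-1.$
\end{proposition}

\begin{proof}
If $u^m Y = 0,$ then the series $Y \supseteq Y' \supseteq Y'' \supseteq \cdots$ reaches zero after at most $\lambda + m$ steps. Its factors are reduced, so we may assume that $Y$ is reduced.

Put $X = L(E).$ Covering the terms of a Yoneda extension one at a time by $u$-torsion free objects shows that every class in $\Ext^n_{\mcL} (X,Y)$ is the pushout of an exact sequence
$$0 \to K \to Z_n \to \cdots \to Z_1 \to X \to 0$$
of $u$-torsion free objects along a morphism $K \to Y.$ The reduction of this sequence is exact, and $K \to Y$ factors through $\overline{K}.$ The class therefore comes from $\Ext^n_{\overline{\mcL}} (\overline{X}, Y),$ and it suffices to show that this group is zero.

Write $L_a = L_a(E).$ Then $\overline{X}_a = L_a / L_{a+1}$ for $a < \lambda$ and $\overline{X}_{\lambda} = L_{\lambda} / uL_{\lambda}.$ We claim that the maps induced by $\mu,$
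\begin{equation} \label{mono}
\overline{X}_a \to \overline{X}_{a+1} \quad (a < \lambda - 1) \qquad \mbox{and} \qquad C' \otimes_C \overline{X}_{\lambda - 1} \to \overline{X}_{\lambda},
\end{equation}
are injective. For the first, $ux \in L_{a+2}$ implies $x \in L_{a+1}.$ For the second, suppose that $x, x' \in L_{\lambda - 1}$ and $ux + f(ux') \in uL_{\lambda}.$ Then $u^{1 - \lambda} Dx' = f(ux')$ lies in $uE,$ so $x' \in L_{\lambda}.$ Hence $f(ux') = u(fx') \in uL_{\lambda},$ and $x \in L_{\lambda}$ as well.

Evaluation of reduced ladders at position $a$ has an exact left adjoint $\Ind_a.$ If $a < \lambda,$ it sends a $C$-module $N$ to the ladder
$$(0, \ldots, 0, N, \ldots, N, C' \otimes_C N)$$
that begins in position $a,$ with suitably shifted gradings. If $a = \lambda,$ it sends a $C'$-module $N$ to $(0, \ldots, 0, N).$ These functors preserve irrelevant objects, so the adjunctions pass to the quotient categories and give $\Ext^n_{\overline{\mcL}} (\Ind_a N, Y) \cong \Ext^n (N, Y_a).$ This is zero for $n \geq 2r-1$ by Lemma~\ref{gldim}. Finally, filter $\overline{X}$ by the subladders generated by $\overline{X}_0, \overline{X}_1, \ldots, \overline{X}_{\lambda}.$ As the maps~(\ref{mono}) are injective, every factor has the form $\Ind_a N.$
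\end{proof}

Call a short exact sequence of $u$-torsion free factorizations \emph{admissible} if $L$ takes it to an exact sequence of ladders. The functor $L$ is left exact on such sequences, so only surjectivity is in question.

\begin{lemma} \label{cone}
If $E$ is a $u$-torsion free factorization, then the sequence
$$0 \to E(-\lambda)[-1] \to \Cone (u^{\lambda})[-1] \to E \to 0$$
associated to the morphism $u^{\lambda} : E \to E(-\lambda)$ is admissible.
\end{lemma}

\begin{proof}
The canonical $C[u]$-linear section of the right hand map commutes with $D$ modulo $u^{\lambda}.$ It therefore carries $L_a (E)$ into $L_a (\Cone (u^{\lambda})[-1])$ for every $a \leq \lambda.$
\end{proof}

\section{The Weighted Blow-up} \label{blowup}

Let $\bK$ be the homotopy category of complexes of free $A$-modules. Suppose that $\mathcal{F}$ is an exact functor from an abelian category $\mathcal{A}$ to complexes of $A$-modules, and that all its values are complexes of free modules. It takes a finite exact sequence to a sequence that splits in each degree, whose totalization is therefore contractible. So $\mathcal{F}$ induces a triangle functor $\bD^b (\mathcal{A}) \to \bK.$ In particular, a class $\alpha \in \Ext^d_{\mathcal{A}} (M,N)$ induces a morphism $\mathcal{F} \alpha : \mathcal{F} M \to \mathcal{F} N [d].$ Up to sign it is a composite of connecting morphisms, and it is compatible with natural transformations of such functors.

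Grade $S[T] = S[T_1, \ldots, T_r]$ with $S$ in degree $0$ and $T_i$ in degree $2,$ and put $W = \sum T_i x_i^{q_i}.$ An \emph{$S$-factorization} is a graded $S[T]$-module with an $S[T]$-linear map $D$ of degree $1$ such that $D^2 = W.$ For an $A$-module $M,$ one example is $M[T]$ with $D = 0.$ Another is
$$\Theta_0 M = S[T] \otimes_k {\textstyle \bigwedge} (\theta_1, \ldots, \theta_r) \otimes_k M, \qquad D = \sum_i \Big( z_i \frac{\partial}{\partial \theta_i} + T_i z_i^{q_i - 1} \theta_i \Big),$$
where $\deg \theta_i = -1,$ and $z_i$ is the action of $x_i$ on the first tensor factor minus its action on the last. Indeed, $D^2 = \sum T_i z_i^{q_i} = W.$ Killing the $\theta_i$ and letting $S$ act on $M$ gives a natural morphism $\varepsilon : \Theta_0 M \to M[T].$

In the other direction, an $S$-factorization $E$ gives a complex of free $A$-modules
$$\Psi_0 E = A \otimes_k {\textstyle \bigwedge} (\xi_1, \ldots, \xi_r) \otimes_k E, \qquad \mbox{with differential} \quad \sum_i \Big( z_i \xi_i + T_i z_i^{q_i - 1} \frac{\partial}{\partial \xi_i} \Big) + D.$$
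Here $\deg \xi_i = 1,$ the operator $z_i$ is again the difference of the two actions of $x_i,$ and $D$ acts with the Koszul sign. The differential has square $-W + W = 0.$ Put
$$I(M) = \Psi_0 (M[T]) \qquad \mbox{and} \qquad \Pi E = \Psi_0 (\Tot \check{C}_T E),$$
where $\check{C}_T E$ is the \v{C}ech complex $\bigoplus_i E_{T_i} \to \cdots \to E_{T_1 \cdots T_r}.$ All these functors are exact, and there is a natural map $\Psi_0 E \to \Pi E.$

\begin{lemma} \label{resolution}
Let $M$ and $N$ be $A$-modules.
\begin{enumerate}
\item The complex $I(M)$ is an injective resolution of $M,$ naturally in $M.$
\item The map $\Psi_0 \varepsilon : \Psi_0 \Theta_0 M \to I(M)$ is a homotopy equivalence.
\item Let $\alpha \in \Ext^d_A (M,N)$ with $d \geq 1.$ If the composite of $I\alpha : I(M) \to I(N)[d]$ with $I(N)[d] \to \Pi (N[T])[d]$ is zero in $\bK,$ then $\alpha = 0.$
\end{enumerate}
\end{lemma}

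\begin{proof}
(1) Let $A_i = k[x_i]/(x_i^{q_i}).$ The complex $I(A)$ is the tensor product over $k$ of the complexes
$$A_i \otimes A_i \xrightarrow{\; z_i \;} A_i \otimes A_i \xrightarrow{\; z_i^{q_i - 1} \;} A_i \otimes A_i \xrightarrow{\; z_i \;} \cdots .$$
Each is a coresolution of the bimodule $A_i,$ because $A_i \otimes A_i$ is free over $k[z_i]/(z_i^{q_i}).$ The coresolution $A \to I(A)$ splits as a complex of right modules, and $I(M) = I(A) \otimes_A M.$

(2) Both sides are bounded below complexes of injectives, so it suffices to show that the map is a quasi-isomorphism. Filter by the powers of $(T_1, \ldots, T_r),$ and then by the number of factors $\xi_i.$ These filtrations are finite in each degree. The associated graded map is a direct sum of shifts of the Koszul resolution $S \otimes \bigwedge (\theta) \otimes M \to M$ of the $S$-module $M.$

(3) The augmented \v{C}ech complex of $N[T]$ is exact except at its last term, where its cohomology is $H = (T_1 \cdots T_r)^{-1} N[T_1^{-1}, \ldots, T_r^{-1}].$ Hence there is a triangle
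$$Q \to I(N) \to \Pi (N[T]) \to Q[1], \qquad Q = (\Psi_0 H)[-r],$$
in $\bK.$ As $H$ lies in degrees $\leq -2r,$ the complex $Q$ lies in degrees $\leq 0.$ By hypothesis $I\alpha$ factors up to homotopy through $Q[d],$ which lies in negative degrees. The composite $M \to I(M) \to I(N)[d]$ is therefore null-homotopic, and this composite represents $\pm \alpha.$
\end{proof}

Now embed $S$ in $\widetilde{S} = k[y_1, \ldots, y_r, u]$ by $x_i \mapsto y_i u^{e_i}.$ This identifies $S$ with $[\widetilde{S}]_0$ and sends $W$ to $u^{2\lambda} F.$ For an $A$-module $M$ and a factorization $E,$ define
$$\Theta M = \widetilde{S} \otimes_S \Theta_0 M \qquad \mbox{and} \qquad \Psi E = \Pi \big( \Tot \, [\check{C}_y E]_0 \big),$$
where $\check{C}_y$ is the \v{C}ech complex for $y_1, \ldots, y_r.$ Then $\Theta M$ is a factorization that is free over $C[u].$ The functor $\Psi$ is exact, commutes with shifts and cones, and sends irrelevant factorizations to the zero complex. So $X \mapsto \Psi |X|$ is an exact functor on $\mcL.$ There is also a natural map $\eta : \Psi_0 \Theta_0 M \to \Psi \Theta M.$

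The next lemma is where the discrepancy $e-1$ of the blow-up is used.

\begin{lemma} \label{discrepancy}
Let $0 \leq c < e$ and $m \geq c + 2r\lambda.$ For every $A$-module $N,$ the natural morphism $\Psi_0 \Theta_0 N \to I(N) \to \Pi (N[T])$ factors in $\bK$ through the composite
$$\Psi_0 \Theta_0 N \xrightarrow{\; \eta \;} \Psi \Theta N \xrightarrow{\; u^c \;} \Psi \big( (\Theta N / u^m \Theta N)(-c) \big).$$
\end{lemma}

\begin{proof}
The only nonzero local cohomology module of $\widetilde{S}$ with support in $(y_1, \ldots, y_r)$ is the $r$-th. It is spanned by the monomials $y^{-a} u^b$ with all $a_i \geq 1$ and $b \geq 0,$ which have degree at most $-e.$ So the augmented complex $[\widetilde{S}]_i \to [\check{C}_y \widetilde{S}]_i$ is exact for $i > -e.$ Applying this to $i = -c$ and $i = m-c$ shows that
$$[\widetilde{S} / u^m \widetilde{S}]_{-c} \to [\check{C}_y (\widetilde{S} / u^m \widetilde{S})]_{-c}$$
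is an exact augmented complex.

Give $x_i$ the weight $e_i,$ and let $\mathfrak{a} \subseteq S$ be spanned by the monomials of weight at least $m - c.$ Then $[\widetilde{S}]_{-c} = u^c S$ and $[u^m \widetilde{S}]_{-c} = u^c \mathfrak{a},$ so multiplication by $u^c$ identifies $S/\mathfrak{a}$ with $[\widetilde{S} / u^m \widetilde{S}]_{-c}.$ Tensoring with the free $S$-module $\Theta_0 N$ and applying $\Pi,$ we find that
$$u^c : \Pi (\Theta_0 N / \mathfrak{a} \Theta_0 N) \to \Psi \big( (\Theta N / u^m \Theta N)(-c) \big)$$
is a homotopy equivalence. It identifies the composite in the statement with the natural map $\Psi_0 \Theta_0 N \to \Pi (\Theta_0 N / \mathfrak{a} \Theta_0 N).$ A monomial that is nonzero in $A$ has weight less than $\sum q_i e_i = 2r\lambda,$ so $\mathfrak{a} N = 0.$ Hence $\varepsilon$ factors through $\Theta_0 N / \mathfrak{a} \Theta_0 N,$ and the lemma follows.
\end{proof}

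\begin{theorem} \label{upper}
For every field $k$ of characteristic $p,$ we have $\nu (kP) \leq \delta.$
\end{theorem}

\begin{proof}
Let $\alpha \in \Ext^{\delta}_A (M,N)$ be a pure class. By Lemma~\ref{pure}, we must show that $\alpha = 0.$ Put $s = \lceil e/\lambda \rceil - 1$ and $c = s\lambda.$ Then
$$0 \leq c < e \qquad \mbox{and} \qquad \delta + s = 2r - 1.$$

The functor $M \mapsto L_a (\Theta M) = \ker (D : \Theta M \to \Theta M / u^a \Theta M)$ is additive and commutes with filtered colimits. It is therefore exact on pure sequences, so $\Theta$ takes pure exact sequences to admissible ones. Apply $\Theta$ to $\delta$ pure sequences whose product is $\alpha.$ Splice the result with the $s$ admissible sequences that Lemma~\ref{cone} associates to the factorizations $\Theta N (-j\lambda)[-j],$ for $0 \leq j < s.$ After applying $L,$ we obtain a class in
$$\Ext^{2r-1}_{\mcL} (L(\Theta M), L(E)), \qquad \mbox{where } E = \Theta N (-c)[-s].$$
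Let $m = c + 2r\lambda.$ By Proposition~\ref{vanishing}, the pushout of this class along $L(E) \to L(E) / u^m L(E)$ is zero.

Apply the functor $X \mapsto \Psi |X|.$ The connecting morphism of each sequence from Lemma~\ref{cone} is $\pm u^{\lambda},$ and the underlying factorization of $L(E) / u^m L(E)$ is $E / u^m E.$ So the composite
$$\Psi \Theta M \xrightarrow{\; \Psi \Theta \alpha \;} \Psi \Theta N [\delta] \xrightarrow{\; u^c \;} \Psi \big( (\Theta N / u^m \Theta N)(-c) \big) [\delta]$$
is zero in $\bK.$ Precompose with $\eta.$ By the naturality of $\eta$ and Lemma~\ref{discrepancy}, the composite
$$\Psi_0 \Theta_0 M \xrightarrow{\; \Psi_0 \Theta_0 \alpha \;} \Psi_0 \Theta_0 N [\delta] \to I(N)[\delta] \to \Pi (N[T])[\delta]$$
is zero too. By Lemma~\ref{resolution}(2) and the naturality of $\varepsilon,$ the hypothesis of Lemma~\ref{resolution}(3) holds. Thus $\alpha = 0.$
\end{proof}

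\section{Families of Modules} \label{families}

This section constructs a family of $A$-modules with $\delta - 1$ parameters. We begin by partitioning the set $\{ 1, \ldots, r \}.$ Add up the numbers $1/q_i$ in decreasing order. Each partial sum is a multiple of the next term, and so is $1,$ because the $q_i$ are powers of $p.$ The sum therefore cannot pass $1$ without being equal to it. Repeating this, we obtain a partition into parts $\beta$ such that $\sum_{i \in \beta} 1/q_i = 1$ for all parts but at most one, for which the sum is less than $1.$ Call a part \emph{small} if its sum is at most $1/2,$ and \emph{large} otherwise. If there are $b$ large parts and $b' \in \{ 0, 1 \}$ small ones, then
$$\delta = 2r - 2b - b'.$$

In each part $\beta$ choose an index with $q_i$ maximal, its \emph{leader,} and write $x_{\beta}$ and $q_{\beta}$ for the corresponding variable and exponent. The other indices are \emph{ordinary.} For an ordinary $i \in \beta,$ put $g_i = q_{\beta} / q_i.$ Let $h_{\beta} = q_{\beta} \sum_{i \in \beta} 1/q_i.$ Then the $g_i$ with $i \in \beta$ ordinary add up to $h_{\beta} - 1.$ Moreover, $h_{\beta} \leq q_{\beta},$ and $2h_{\beta} \leq q_{\beta}$ if $\beta$ is small.

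Let $R_0$ be the polynomial ring over $k$ with one variable $v_i$ for each of the $r - b - b'$ ordinary indices. Let $\mcI$ consist of the ordinary indices and the leader of the small part, if there is one. A large part has at least two elements, so $|\mcI| = r - b \geq 1.$ For $i \in \mcI$ in the part $\beta,$ define elements of $A \otimes_k R_0$ by
$$\begin{array}{lll}
w_i = x_i - v_i x_{\beta}^{g_i}, & w'_i = w_i^{q_i - 1} & \mbox{if $i$ is ordinary,} \\[4pt]
w_i = x_{\beta}^{h_{\beta}}, & w'_i = x_{\beta}^{q_{\beta} - h_{\beta}} & \mbox{if $i$ is the leader of the small part.}
\end{array}$$
In the second case put $g_i = h_{\beta}.$ For ordinary $i$ we have $w_i^{q_i} = 0,$ so $A \otimes R_0$ is a truncated polynomial ring over $R_0$ in the $x_{\beta}$ and the ordinary $w_i.$ The module
$$V = (A \otimes R_0)/(w_i \; | \; i \in \mcI)$$
is thus free over $R_0$ on the monomials $\prod x_{\beta}^{n_{\beta}},$ where $n_{\beta} < q_{\beta}$ if $\beta$ is large and $n_{\beta} < h_{\beta}$ if $\beta$ is small. It has a free resolution $U$ over $A \otimes R_0,$ namely the tensor product over $i \in \mcI$ of the complexes
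$$\cdots \xrightarrow{\; w_i \;} A \otimes R_0 \xrightarrow{\; w'_i \;} A \otimes R_0 \xrightarrow{\; w_i \;} A \otimes R_0 .$$
Denote the basis elements of $U$ by $\theta_J \gamma^{(n)},$ where $J \subseteq \mcI$ and $n \in \mathbb{N}^{\mcI};$ in the $i$-th factor this element sits in degree $-2n_i - 1$ if $i \in J,$ and in degree $-2n_i$ otherwise. Let $T_i$ lower $n_i$ by one, and be zero if $n_i = 0.$ The $T_i,$ for $i \in \mcI,$ are commuting chain maps of degree $2,$ so $R_0 [T]$ acts on $U.$ We let it act on $\Hom_A (U,-)$ through the first argument.

All of this is graded by the finite group $\Gamma = \prod_{\beta} \bbZ / q_{\beta}.$ The degree of $x_{\beta}$ is the generator of the factor $\bbZ / q_{\beta}.$ For $i \in \beta,$ the degree of $\theta_i,$ and of $x_i$ if $i$ is ordinary, is $g_i$ times this generator. The ring $R_0$ and the symbols $\gamma^{(n)}$ have degree zero. A subscript $0$ denotes the direct summand of $\Gamma$-degree zero.

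\begin{lemma} \label{unit}
For every $R_0$-module $X,$ the $R_0[T]$-linear map
$$X[T] \to \Hom_A (U, U \otimes_{R_0} X)_0, \qquad T^n x \mapsto (a \mapsto T^n a \otimes x),$$
is a quasi-isomorphism.
\end{lemma}

\begin{proof}
As $V$ is free over $R_0,$ the map $U \otimes_{R_0} X \to V \otimes_{R_0} X$ is a quasi-isomorphism. As $U$ is a bounded above complex of free $A$-modules, we may replace the target by $\Hom_A (U, V \otimes_{R_0} X)_0.$ A cochain $\varphi$ of this complex is a family of $k$-linear maps from the spaces $R_0 \theta_J \gamma^{(n)}$ to the part of $V \otimes_{R_0} X$ that has the same $\Gamma$-degree as $\theta_J.$

If $J$ contains the leader of the small part $\beta,$ then the $\beta$-component of this degree lies between $h_{\beta}$ and $2h_{\beta} - 1 < q_{\beta}.$ No basis monomial of $V$ has such a degree, so $\varphi$ vanishes on $R_0 \theta_J \gamma^{(n)}.$ If $J$ consists of ordinary indices, then each $\beta$-component is less than $h_{\beta}.$ Exactly one basis monomial has this degree, namely $\prod_{\beta} \prod_{i \in J \cap \beta} x_{\beta}^{g_i},$ so the restriction of $\varphi$ amounts to an element of $\Hom_k (R_0, X).$

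The terms of the differential that involve $w'_i$ vanish. For the leader of the small part this has just been shown. If $i \in \beta$ is ordinary, then $w'_i$ is an $R_0$-linear combination of monomials of degree $q_i - 1$ in $x_i$ and $x_{\beta}^{g_i},$ each of which acts on $V$ as a multiple of $x_{\beta}^{q_{\beta} - g_i}.$ Such a monomial is applied to a value of $\varphi$ on some $R_0 \theta_J \gamma^{(n)}$ with $i \in J,$ and this value is a multiple of $x_{\beta}^{g_i}.$ The result is zero.

For ordinary $i,$ the term that involves $w_i = x_i - v_i x_{\beta}^{g_i}$ induces on $\Hom_k (R_0, X)$ the operator $\psi \mapsto v_i \psi - \psi \circ v_i,$ up to sign. Our complex is therefore a direct sum, indexed by $n,$ of shifted copies of the Koszul cochain complex of these operators. By the Koszul resolution of the bimodule $R_0,$ each copy computes $\Ext^*_{R_0} (R_0, X) = X.$ The element $T^n x$ is sent to the class of $x$ in the $n$-th copy.
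\end{proof}

Fix $i_0 \in \mcI,$ and let $R = R_0 [\tau_i \; | \; i \in \mcI, \; i \neq i_0].$ This is a polynomial ring in
$$(r - b - b') + (r - b - 1) = \delta - 1$$
variables.

\begin{proposition} \label{faithful}
There is a finitely generated $A \otimes_k R$-module $N,$ projective over $R,$ such that
$$N \otimes_R - \; : \; \Ext^j_R (X,Y) \to \Ext^j_A (N \otimes_R X, N \otimes_R Y)$$
is injective for all $R$-modules $X$ and $Y$ and all $j.$
\end{proposition}

\begin{proof}
For an $R$-module $X,$ let $\bbF (X)$ be the Koszul complex, or iterated mapping cone, of the commuting chain maps $T_i - \tau_i T_{i_0},$ $i \neq i_0,$ on $U \otimes_{R_0} X.$ Then $\bbF (X) = \bbF (R) \otimes_R X,$ and $\bbF (R)$ is a bounded above complex of finitely generated free $A \otimes R$-modules with bounded cohomology. Totalization extends $\bbF$ to a functor $\bD^b (R) \to \bD (A).$

For a complex $Z$ of $A$-modules, put
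$$\bbG (Z) = \Hom_A (U,Z) [T_{i_0}^{-1}].$$
This is a complex of $R$-modules, with $\tau_i$ acting as $T_i / T_{i_0},$ and $\bbG$ is a triangle functor $\bD (A) \to \bD (R).$ It annihilates every bounded complex $Z$ of projective $A$-modules: these modules are injective, so $\Hom_A (U,Z)$ has bounded cohomology, on which $T_{i_0}$ acts nilpotently.

The map of Lemma~\ref{unit} also commutes with the operators $T_i$ and $\tau_i$ acting on the second argument of $\Hom.$ It therefore induces an $R_0[T]$-linear quasi-isomorphism from the Koszul complex of the elements $T_i - \tau_i T_{i_0}$ on $X[T]$ to the direct summand $\Hom_A (U, \bbF (X))_0$ of $\Hom_A (U, \bbF (X)).$ These elements form a regular sequence on $X[T],$ so the Koszul complex resolves $X[T_{i_0}],$ on which $T_i$ acts as $\tau_i T_{i_0}.$ Inverting $T_{i_0}$ shows that $X[T_{i_0}^{\pm 1}],$ and hence $X,$ is a direct summand of $\bbG \bbF (X)$ in $\bD (R).$ All the maps involved are natural in $X$ at the level of complexes. Thus $\bbG \bbF$ is faithful on $\bD^b (R).$

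Let $N$ be the cokernel of the differential of $\bbF (R)$ that ends in degree $-m,$ where $m$ is large. It is a high syzygy over $R,$ and so is projective over $R.$ The terms of $\bbF (X)$ in degrees $> -m$ form a bounded complex of projective $A$-modules, and the quotient by this subcomplex is a resolution of $(N \otimes_R X)[m].$ Hence $\bbG \bbF (X) \cong \bbG (N \otimes_R X)[m],$ naturally in $X \in \bD^b (R).$ It follows that $N \otimes_R -$ is faithful on $\bD^b (R).$
\end{proof}

\begin{theorem} \label{lower}
For every field $k$ of characteristic $p,$ we have $\nu (kP) \geq \min \{ \delta, t(k) + 2 \}.$
\end{theorem}

\begin{proof}
If $t(k) = \infty,$ then Lemma~\ref{transfer}(2) allows us to replace $k$ by a subfield of cardinality $\aleph_{\delta}.$ So assume that $t(k)$ is finite, and put $j = \min \{ \delta - 1, t(k) + 1 \}.$ We must show that $\Phi^j \neq 0.$ This is clear for $j = 0,$ as $kP$ is not semisimple.

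Let $j \geq 1,$ and let $K$ be the field of fractions of $R.$ Its projective dimension over $R$ is at least $j.$ This is Theorem~\ref{cardinal}(2) if $k$ is infinite; if $k$ is finite, then $j = 1$ and $K$ is not projective. A free resolution of $K$ therefore defines a nonzero class $\zeta \in \Ext^j_R (K, K_j),$ where $K_j$ is the $j$-th syzygy. As $K$ and its syzygies are flat, $\zeta$ is a pure class. Then $N \otimes_R \zeta$ is a pure class over $A,$ and it is nonzero by Proposition~\ref{faithful}. Lemma~\ref{pure} completes the proof.
\end{proof}

\section{The Phantom Number}

\begin{theorem} \label{main}
Let $G$ be a finite group with a nontrivial abelian Sylow $p$-subgroup $P,$ and let $k$ be a field of characteristic $p.$ Then
$$\nu (kG) = \min \{ \delta (P), \; t(k) + 2 \}.$$
In particular, the phantom number of $G$ in characteristic $p$ is $\delta (P).$
\end{theorem}

\begin{proof}
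By Lemma~\ref{transfer}(1), $\nu (kG) = \nu (kP).$ If $t(k)$ is finite, then Theorem~\ref{cardinal}(1) shows that every pure class of degree $t(k) + 2$ is zero, so $\nu (kP) \leq t(k) + 2.$ Now apply Theorems~\ref{upper} and~\ref{lower}.
\end{proof}

Lemma~\ref{transfer} gives two further consequences.

\begin{corollary}
If $B$ is a block of $kG$ with a nontrivial abelian defect group $D,$ then $\nu (B) = \min \{ \delta (D), t(k) + 2 \}.$
\end{corollary}

\begin{corollary} \label{subgroups}
The phantom number of a finite group $G$ in characteristic $p$ is at least $\delta (H)$ for every nontrivial abelian $p$-subgroup $H$ of $G.$
\end{corollary}

For a nonabelian Sylow subgroup, the construction of Section~\ref{blowup} is not available. The Loewy series can still be used more efficiently than one layer at a time, because the degrees of the generators in a graded free resolution grow at the rate $p/2.$

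\begin{theorem} \label{general}
Let $G$ be a finite group with a Sylow $p$-subgroup $P$ of order $p^n > 1,$ let $k$ be a field of characteristic $p,$ and let $\ell$ be the Loewy length of $kP.$ Then
$$\nu (kG) \leq 1 + \Big\lfloor \frac{2(\ell - 2) + (p-2)n}{p} \Big\rfloor \leq \Big\lceil \frac{3(\ell - 1)}{p} \Big\rceil .$$
\end{theorem}

\begin{proof}
We may assume that $G = P.$ Let $J$ be the radical of $kP,$ and let $B = \gr kP$ be the graded algebra of the $J$-adic filtration. By the theorem of Jennings and Quillen~\cite{Q}, $B$ is the restricted enveloping algebra of a graded restricted Lie algebra of dimension $n.$ If a homogeneous basis has degrees $d_1, \ldots, d_n \geq 1,$ then $\ell - 1 = (p-1) \sum d_i \geq (p-1)n.$ Hence $2(\ell - 2) + (p-2)n < 3(\ell - 1),$ which gives the second inequality.

Let $d$ be the middle term of the statement, so that $pd > 2(\ell - 2) + (p-2)n.$ The Poincar\'{e}--Birkhoff--Witt filtration of $B$ has associated graded algebra $k[X_1, \ldots, X_n]/(X_1^p, \ldots, X_n^p),$ with $X_i$ of internal degree $d_i.$ So $\Tor^B_d (k,k)$ is a subquotient of the corresponding group for this truncated polynomial ring (see~\cite{May}). The latter has a basis indexed by the pairs $(I, m),$ where $I \subseteq \{ 1, \ldots, n \},$ $m \in \mathbb{N}^n$ and $|I| + 2|m| = d.$ The internal degree of such a basis element is
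$$\sum_{i \in I} d_i + p \sum_i m_i d_i \; \geq \; |I| + p|m| \; \geq \; \frac{pd - (p-2)n}{2} \; > \; \ell - 2.$$

Let $\alpha \in \Ext^d_{kP} (M,N)$ be a pure class. The module $\gr M$ lies in finitely many degrees, all nonnegative, so $\Tor^B_d (k, \gr M)$ lies in degrees $\geq \ell - 1.$ Lift a minimal graded free resolution of $\gr M$ to a filtered free resolution $Q_{\bullet} \to M.$ The generators of $Q_d$ then have filtration at least $\ell - 1.$

A pure exact sequence $0 \to X \to Y \to Z \to 0$ induces exact sequences $0 \to J^i X \to J^i Y \to J^i Z \to 0.$ We may therefore choose, generator by generator, a filtration preserving comparison map from $Q_{\bullet}$ to a splice of pure sequences that represents $\alpha.$ The resulting cocycle $Q_d \to N$ takes values in $J^{\ell - 1} N.$ Write $N = N' \oplus N'',$ where $N''$ is free and $N'$ has no nonzero free summand. The ideal $J^{\ell - 1}$ is the socle of $kP,$ so it annihilates $N'.$ Thus $\alpha$ comes from $\Ext^d_{kP} (M, N'') = 0,$ and Lemma~\ref{pure} gives $\nu (kP) \leq d.$
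\end{proof}

For example, let $p$ be odd and let $P$ be extraspecial of order $p^3$ and exponent $p.$ Then $\ell - 1 = 4(p-1),$ which is the bound of~\cite{FH}, while Theorem~\ref{general} shows that the phantom number is at most $11$ for every $p.$

Suppose that $G$ has Sylow $p$-subgroups of order $p^n.$ If they are abelian, then Theorem~\ref{main} and the inequality $1 - p^{-a} \leq a(1 - p^{-1})$ show that the phantom number of $G$ is at most $\lfloor 2n(p-1)/p \rfloor,$ with equality for $(\bbZ/p)^n.$ We do not know whether this bound holds without the assumption that the Sylow subgroups are abelian. A positive answer would give the optimal bound in terms of the group order, and would also lower the constant $3$ in Theorem~\ref{general} to $2.$

\end{document}
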